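\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{One elementary proof for two matrix Hellinger divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatia, Gaubert and Jain studied the function $\tr(A+B)-2\tr\mathcal{G}(A,B)$ of two positive definite matrices, with $\mathcal{G}$ either the Pusz--Woronowicz mean or the log Euclidean mean. They proved that it is a jointly convex divergence, strictly convex in each variable, and they characterised its barycentres by matrix equations. We prove all of this by one short argument that covers both means. It rests on completing squares and on minimising a continuous function over a compact set. It uses no matrix concavity theorem, no formula for the derivative of a matrix function, and no fixed point theorem. It also shows that fixed point iteration converges to the barycentre in both cases.
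\end{abstract}

\maketitle

\section{Introduction}

The squared Hellinger distance between probability vectors $a$ and $b$ is, up to normalisation,
\[
\sum\big(\sqrt{a_i}-\sqrt{b_i}\big)^2=\sum(a_i+b_i)-2\sum\sqrt{a_ib_i}.
\]
To carry this over to the cone $\PP$ of $n\times n$ complex positive definite matrices, one has to choose a substitute for $\sqrt{ab}$. Two candidates are the \emph{Pusz--Woronowicz mean} and the \emph{log Euclidean mean},
\[
A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2},\qquad
\mathcal{L}(A,B)=\exp\frac{\log A+\log B}{2}.
\]
In the notation of Bhatia, Gaubert and Jain \cite{bgj}, they give rise to
\begin{align*}
\Phi_3(A,B)&=\tr(A+B)-2\tr(A\#B),\\
\Phi_4(A,B)&=\tr(A+B)-2\tr\mathcal{L}(A,B).
\end{align*}

The square roots of these functions are not metrics, and a weaker notion is appropriate. A \emph{divergence} is a smooth function $\Phi\ge0$ on $\PP\times\PP$ that vanishes exactly on the diagonal, and for which $X\mapsto\Phi(A,X)$ has zero derivative and positive semidefinite Hessian at $X=A$. Given $A_1,\ldots,A_m\in\PP$ and positive weights $w_1,\ldots,w_m$ with sum $1$, a \emph{barycentre} is a minimiser over $\PP$ of
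\begin{equation}\label{eq:f}
f(X)=\sum_{j=1}^m w_j\Phi(A_j,X).
\end{equation}

\medskip
The main result of \cite{bgj} (Theorems 2--4 and 8--10 of the corrected version) has two parts. First, $\Phi_3$ and $\Phi_4$ are divergences, are jointly convex, and are strictly convex in each variable. Second, each has exactly one barycentre. For $\Phi_3$ this is the only solution in $\PP$ of
\begin{equation}\label{eq:bar3}
X^2=\frac2\pi\sum_{j=1}^m w_j\int_0^\infty\big(\lambda X^{-1}+A_j^{-1}\big)^{-2}\sqrt\lambda\dd\lambda,
\end{equation}
and for $\Phi_4$ it is the only solution in $\PP$ of
\begin{equation}\label{eq:bar4}
X=\sum_{j=1}^m w_j\mathcal{L}(X,A_j).
\end{equation}
Moreover, the barycentre for $\Phi_3$ is the power mean $Q_{1/2}=\big(\sum w_jA_j^{1/2}\big)^2$ whenever this mean commutes with every $A_j$.

We prove the two parts in Theorems \ref{thm:convex} and \ref{thm:bary}. The idea is that both divergences are obtained by minimising out the variable $Z$ from a function of the form
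\begin{equation}\label{eq:E}
E(Z|A)=\tr\big[p(Z)q(A)+r(Z)+A\big].
\end{equation}
The two variables meet only in a term that is bilinear in $p(Z)$ and $q(A)$. Averaging $q(A)$ produces the two geometric means. Averaging $p(Z)$ produces the equations \eqref{eq:bar3} and \eqref{eq:bar4}. We assume only the spectral theorem, elementary calculus, and the smoothness of the matrix square root, logarithm and exponential.

\medskip
In \cite{bgj} the two cases have separate proofs. These call on trace inequalities between geometric means, the joint concavity of $A\#B$ \cite{ando}, a limiting case of a concavity theorem of Carlen and Lieb \cite{cl}, and the joint convexity of relative entropy. Each barycentre equation is found by computing a Fr\'echet derivative, and is solved by Brouwer's theorem. Pitrik and Virosztek \cite{pv} (see also \cite{v}) extend the results on $\Phi_3$ to other Kubo--Ando means, a class that does not contain $\mathcal{L}$. They take joint convexity from the theory of maximal $f$-divergences, and they too compute a derivative. Dinh, Ho, Nguyen and Vuong \cite{dhnv} place $\Phi_4$ in a family of divergences whose convexity they derive from the Carlen--Lieb theorem.

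Several of our ingredients are known, and we include their proofs. Writing relative entropy through maxima of linear functions goes back to Pusz and Woronowicz \cite{pw}. The integral used in Lemma \ref{lem:E} is that of Lesniewski and Ruskai \cite{lr}. It underlies Ruskai's elementary proof of joint convexity \cite{r} and the equality conditions of Jen\v{c}ov\'a and Ruskai \cite{jr}. Joint convexity of $\Phi_4$ is a case of a theorem of Lieb \cite{lieb}. Deducing it by partial minimisation is Tropp's argument \cite{tropp}, which follows an idea in \cite{cl}, and the same minimum appears in \cite{bgj}. The expression of $A\#B$ as an average of harmonic means belongs to Kubo--Ando theory \cite{ka} and is used in \cite{pv}; extremal descriptions of the harmonic mean go back to \cite{ad}. Section 3 is an instance of alternating minimisation \cite{ct}, and descent arguments of this kind are known for Wasserstein barycentres \cite{abcm} and Augustin means \cite{n}.

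What appears to be new is the common treatment of the two means through \eqref{eq:E}. It gives strict convexity in both cases from one equality condition. It also gives the inequality \eqref{eq:major}, which replaces both derivative computations and both uses of Brouwer's theorem.

\section{Convexity and a variational formula}

Throughout, $\Phi$ is either $\Phi_3$ or $\Phi_4$. The functions $p,q,r$ in \eqref{eq:E}, and a probability measure $\mu$ on $(0,1)$, are chosen accordingly:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
 & p(x) & q(x) & r(x) & \mu\\ \hline
\Phi_3\ & \ x^2\ & \ 1/x\ & -2x & \ \mathrm{d}t\big/\big(\pi\sqrt{t(1-t)}\big)\\
\Phi_4\ & x & \ -\log x\ & \ x\log x-x\ & \text{unit mass at }1/2
\end{array}
\]
So $E(Z|A)$ is the $\chi^2$-divergence $\tr(Z-A)A^{-1}(Z-A)$ in the first case, and the relative entropy $\tr[Z(\log Z-\log A)-Z+A]$ in the second. Both measures are symmetric about $1/2$. In particular, $2t\dd\mu(t)$ is also a probability measure.

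\begin{lem}\label{lem:E}
On $\PP\times\PP$ we have $E(Z|A)\ge0$, with equality exactly when $Z=A$. Further,
\begin{equation}\label{eq:subE}
E(Z_1+Z_2|A_1+A_2)\le E(Z_1|A_1)+E(Z_2|A_2),
\end{equation}
and equality here forces $Z_1A_1^{-1}=Z_2A_2^{-1}$.
\end{lem}

\begin{proof}
For $0\le s\le1$ put
\begin{equation}\label{eq:max}
\chi_s(Z|A)=\max_W\ \operatorname{Re}\tr\big[2W^*(Z-A)-sW^*ZW-(1-s)W^*WA\big],
\end{equation}
where $W$ runs over all complex $n\times n$ matrices. Take orthonormal bases with $Zu_i=z_iu_i$ and $Av_j=a_jv_j$, and write $c_{ij}=u_i^*v_j$ and $W_{ij}=u_i^*Wv_j$. The quantity to be maximised is
\[
\sum_{i,j}\Big[2(z_i-a_j)\operatorname{Re}\big(\overline{W_{ij}}\,c_{ij}\big)-\big(sz_i+(1-s)a_j\big)|W_{ij}|^2\Big].
\]
Completing squares, we find that the only maximiser and the maximum are
\begin{equation}\label{eq:chi}
W_{ij}=\frac{(z_i-a_j)c_{ij}}{sz_i+(1-s)a_j},\qquad
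\chi_s(Z|A)=\sum_{i,j}\frac{(z_i-a_j)^2|c_{ij}|^2}{sz_i+(1-s)a_j}.
\end{equation}
For $s=0$ the maximiser is $W=ZA^{-1}-I$.

For any functions $g,h$ we have $\tr g(Z)h(A)=\sum g(z_i)h(a_j)|c_{ij}|^2$. Also, Taylor's formula for $x\log x$ reads
\[
z\log z-z\log a-z+a=\int_0^1\frac{(1-s)(z-a)^2}{sz+(1-s)a}\dd s.
\]
Therefore
\[
E=\chi_0\quad\text{for }\Phi_3,\qquad\quad
E=\int_0^1(1-s)\chi_s\dd s\quad\text{for }\Phi_4.
\]
Since $(z_i-a_j)c_{ij}=u_i^*(Z-A)v_j$, the first assertion follows from \eqref{eq:chi}.

By \eqref{eq:max}, each $\chi_s$ is a maximum of linear functions of the pair $(Z,A)$, and so it is subadditive. This gives \eqref{eq:subE}. Equality in \eqref{eq:subE} implies equality for $\chi_0$: in the case of $\Phi_4$, the deficit in the inequality for $\chi_s$ is continuous in $s$ and nonnegative, so it must vanish identically. But then the maximiser at $s=0$ for the sum is also a maximiser for each summand. Hence $Z_1A_1^{-1}-I=Z_2A_2^{-1}-I$.
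\end{proof}

The following remark on averages will be used for both $p$ and $q$. For $0<\alpha\le\beta$ let
\[
\mathcal{K}=\{X\in\PP:\alpha I\le X\le\beta I\},
\]
and let $g$ be continuous and strictly monotone on $(0,\infty)$. An average of matrices $g(X)$ with $X\in\mathcal{K}$ has its spectrum in the interval $g([\alpha,\beta])$. So $g^{-1}$ of this average is defined and lies in $\mathcal{K}$. In particular, for $0<t<1$ we may set
\begin{align*}
M_t(A,B)&=q^{-1}\big((1-t)q(A)+tq(B)\big),\\
J_t(A,B)&=\tr\big[(1-t)A+tB-M_t(A,B)\big].
\end{align*}

\begin{prop}\label{prop:var}
For all $A,B\in\PP$,
\begin{align}
\Phi(A,B)&=2\int J_t(A,B)\dd\mu(t),\label{eq:mix}\\
J_t(A,B)&=\min_{Z\in\PP}\big[(1-t)E(Z|A)+tE(Z|B)\big],\label{eq:min}
\end{align}
and the minimum is attained at $Z=M_t(A,B)$.
\end{prop}

\begin{proof}
For $\Phi_4$, equation \eqref{eq:mix} is the definition. For $\Phi_3$, the substitution $t=u^2/(1+u^2)$ gives
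\[
\int\frac{\mathrm{d}\mu(t)}{1-t+t/x}=\frac2\pi\int_0^\infty\frac{\mathrm{d}u}{1+u^2/x}=\sqrt x\qquad(x>0).
\]
Apply this to $A^{-1/2}BA^{-1/2}$ and multiply on both sides by $A^{1/2}$. The result is $\int M_t(A,B)\dd\mu(t)=A\#B$, which gives \eqref{eq:mix}.

Next, since $q(M_t(A,B))=(1-t)q(A)+tq(B)$, the definition \eqref{eq:E} shows that
\[
(1-t)E(Z|A)+tE(Z|B)=J_t(A,B)+E\big(Z|M_t(A,B)\big).
\]
The last term is nonnegative and vanishes at $Z=M_t(A,B)$.
\end{proof}

Note that $\Phi(A,B)=\Phi(B,A)$, because $J_t(A,B)=J_{1-t}(B,A)$. So the order of the arguments in \eqref{eq:f} is immaterial.

\begin{thm}\label{thm:convex}
Each of $\Phi_3$ and $\Phi_4$ is a divergence, is jointly convex, and is strictly convex in either variable when the other is fixed.
\end{thm}

\begin{proof}
By Lemma \ref{lem:E}, the minimum \eqref{eq:min} is nonnegative, and it is zero exactly when $A=B$. By \eqref{eq:mix} the same holds for $\Phi$. The smooth function $X\mapsto\Phi(A,X)$ thus has a minimum at $A$, so its derivative there is zero and its Hessian is positive semidefinite. Hence $\Phi$ is a divergence.

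Given two pairs $(A_1,B_1)$ and $(A_2,B_2)$, let $Z_i=M_t(A_i,B_i)$. By \eqref{eq:min} and \eqref{eq:subE},
\begin{align*}
&J_t(A_1+A_2,B_1+B_2)\\
&\qquad\le(1-t)E(Z_1+Z_2|A_1+A_2)+tE(Z_1+Z_2|B_1+B_2)\\
&\qquad\le J_t(A_1,B_1)+J_t(A_2,B_2).
\end{align*}
Integration gives
\begin{equation}\label{eq:subPhi}
\Phi(A_1+A_2,B_1+B_2)\le\Phi(A_1,B_1)+\Phi(A_2,B_2).
\end{equation}
If equality holds in \eqref{eq:subPhi}, then it holds throughout the preceding chain for some $t\in(0,1)$. For this $t$, Lemma \ref{lem:E} gives $Z_1A_1^{-1}=Z_2A_2^{-1}$ and $Z_1B_1^{-1}=Z_2B_2^{-1}$. As $A_iB_i^{-1}=(Z_iA_i^{-1})^{-1}Z_iB_i^{-1}$, we get
\begin{equation}\label{eq:ratio}
A_1B_1^{-1}=A_2B_2^{-1}.
\end{equation}

Now $\Phi(cA,cB)=c\,\Phi(A,B)$ for $c>0$. Multiplying the two pairs by $\theta$ and $1-\theta$, where $0<\theta<1$, turns \eqref{eq:subPhi} into the joint convexity inequality and leaves \eqref{eq:ratio} unchanged. Under \eqref{eq:ratio}, each of the relations $A_1=A_2$ and $B_1=B_2$ implies the other. This proves strict convexity in each variable.
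\end{proof}

Two supplementary facts from \cite{bgj} are also quick to recover; neither is needed in Section 3. The first is the value of the Hessian of $\Phi_3$. For Hermitian $Y$ and $V=A^{-1/2}YA^{-1/2}$,
\[
\Phi_3(A,A+\varepsilon Y)=\tr A\big((I+\varepsilon V)^{1/2}-I\big)^2
=\frac{\varepsilon^2}{4}\tr YA^{-1}Y+O(\varepsilon^3).
\]
So $D^2\Phi_3(A,A)(Y,Y)=\frac12\tr YA^{-1}Y$.

The second is that $d=\sqrt\Phi$ violates the triangle inequality. Let $P_0=\diag(1,0)$ and $C=\diag(1,1/8)$. The function $E(\,\cdot\,|C)$ extends continuously to positive semidefinite matrices, and $E(P_0|C)=1/8$. Choose a rank one orthogonal projection $P_1\ne P_0$ with $E(P_1|C)<1/4$, and put $A=P_0+\varepsilon I$ and $B=P_1+\varepsilon I$. Taking $Z=A$ in \eqref{eq:min} shows that $\Phi(A,C)\le E(A|C)$, and likewise $\Phi(B,C)\le E(B|C)$. Hence $d(A,C)+d(C,B)<1$ for small $\varepsilon>0$. On the other hand,
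\[
q(M_t(A,B))=q(1+\varepsilon)I+\big(q(\varepsilon)-q(1+\varepsilon)\big)\big(I-(1-t)P_0-tP_1\big).
\]
The last factor is positive definite, and $q(\varepsilon)\to\infty$ as $\varepsilon\to0$. So $M_t(A,B)\to0$ for each $t\in(0,1)$, and by bounded convergence $d(A,B)\to\sqrt2$.

\section{Barycentres}

Let $f$ be the function \eqref{eq:f}. It is smooth and, by Theorem \ref{thm:convex}, strictly convex. Define a continuous map $T:\PP\to\PP$ by
\begin{equation}\label{eq:T}
p(T(X))=\sum_{j=1}^m w_j\int p\big(M_t(A_j,X)\big)\,2t\dd\mu(t).
\end{equation}
Choose $\alpha,\beta$ so that $\mathcal{K}$ contains all the $A_j$. The remark on averages, applied to $q$ and then to $p$, shows that $T(\mathcal{K})\subseteq\mathcal{K}$.

For $\Phi_4$, the right-hand side of \eqref{eq:T} is that of \eqref{eq:bar4}. For $\Phi_3$ it is that of \eqref{eq:bar3}, because with $\lambda=t/(1-t)$ we have
\[
M_t(A_j,X)^2=\frac{(\lambda X^{-1}+A_j^{-1})^{-2}}{(1-t)^2},\qquad
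2t\dd\mu(t)=\frac2\pi(1-t)^2\sqrt\lambda\dd\lambda.
\]
So in both cases the barycentre equation says that $T(X)=X$.

\begin{prop}\label{prop:major}
For all $X,Y\in\PP$,
\begin{equation}\label{eq:major}
f(Y)-f(X)\le E(T(X)|Y)-E(T(X)|X).
\end{equation}
\end{prop}

\begin{proof}
Let $Z=M_t(A_j,X)$. By Proposition \ref{prop:var},
\[
J_t(A_j,Y)\le(1-t)E(Z|A_j)+tE(Z|Y),
\]
with equality when $Y=X$. Subtracting that equality and using \eqref{eq:E}, we obtain
\[
J_t(A_j,Y)-J_t(A_j,X)\le t\,\tr\big[p(Z)\big(q(Y)-q(X)\big)+Y-X\big].
\]
Multiply by $2w_j$, integrate against $\mu$, and sum over $j$. The left side becomes $f(Y)-f(X)$. By \eqref{eq:T} the right side becomes
\[
\tr\big[p(T(X))\big(q(Y)-q(X)\big)+Y-X\big]=E(T(X)|Y)-E(T(X)|X).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:bary}
The function $f$ has exactly one minimiser on $\PP$. It is the only positive definite solution of \eqref{eq:bar3} when $\Phi=\Phi_3$, and of \eqref{eq:bar4} when $\Phi=\Phi_4$. If $Q_{1/2}$ commutes with every $A_j$, then the minimiser is $Q_{1/2}$. This applies in particular when the $A_j$ commute with each other, and when $Q_{1/2}=I$.
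\end{thm}

\begin{proof}
Taking $Y=T(X)$ in \eqref{eq:major} gives
\begin{equation}\label{eq:descent}
E(T(X)|X)\le f(X)-f(T(X)).
\end{equation}
Let $X$ minimise $f$ on the compact set $\mathcal{K}$. Since $T(X)\in\mathcal{K}$, the right side of \eqref{eq:descent} is at most $0$. By Lemma \ref{lem:E}, $T(X)=X$. So $T$ has a fixed point.

Now let $X$ be any fixed point of $T$ in $\PP$. Then \eqref{eq:major} says that $Y\mapsto f(Y)-E(X|Y)$ has a maximum at $Y=X$, while $Y\mapsto E(X|Y)$ has a minimum there. Both functions are smooth, so $X$ is a critical point of their sum $f$. As $f$ is strictly convex, $X$ is its only minimiser on $\PP$. In particular, $T$ has no other fixed point.

It remains to treat $Q_{1/2}$. For positive numbers $a,x$,
\[
\int p\big(M_t(a,x)\big)\,2t\dd\mu(t)=a^{1/2}x^{-1/2}p(x).
\]
For $\Phi_4$ both sides are $\sqrt{ax}$. For $\Phi_3$ the left side is $\frac2\pi\int_0^\infty(\lambda/x+1/a)^{-2}\sqrt\lambda\dd\lambda$. The substitution $\lambda=xu/a$ shows that this is a constant multiple of $a^{1/2}x^{3/2}$, and the case $a=x=1$ shows that the constant is $1$. If $X$ commutes with each $A_j$, we may diagonalise each pair $A_j,X$ simultaneously and conclude that
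\[
p(T(X))=\Big(\sum_{j=1}^m w_jA_j^{1/2}\Big)X^{-1/2}p(X).
\]
For $X=Q_{1/2}$ this says that $T(X)=X$.
\end{proof}

The proof also provides a way to compute the barycentre. Take any $X_0\in\PP$, enlarge $\mathcal{K}$ to contain it, and put $X_{k+1}=T(X_k)$. The sequence stays in $\mathcal{K}$, and \eqref{eq:descent} gives $\sum_kE(X_{k+1}|X_k)\le f(X_0)$. Every limit point $X$ therefore satisfies $E(T(X)|X)=0$, and is a fixed point of $T$. By Theorem \ref{thm:bary}, $X_k$ converges to the barycentre.

\end{document}
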